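\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fig}{\texttt{FIG}}
\newcommand{\add}{\texttt{ADD}}

\title{A Short Analysis of the Interlaced Greedy Algorithm\\
for Maximization of Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kuhnle (2019) that the deterministic
algorithm FastInterlaceGreedy has ratio $1/4-\epsi$ and query complexity
$O\left(\frac{n}{\epsi}\log\frac{k}{\epsi}\right)$ for maximizing a
nonnegative submodular function on $n$ elements under cardinality constraint
$k$. The proof rests on one inequality, valid whenever two sets take elements
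in alternation, greedily or not: the optimum is at most the sum of their values
and of the best marginal gains available on each turn. The inequality is proved
by a single charging argument. It replaces the four ordering lemmas of the
original analysis and improves its bound from $(1-6\delta)/4$ to
$(1-3\delta)/4$, where $\delta$ is the threshold parameter.
\end{abstract}

\section{Introduction}
A set function $f$ is \emph{submodular} if the gain $f(S\cup\{x\})-f(S)$ of an
element $x\notin S$ never increases as $S$ grows. Cut and coverage functions
are standard examples. The maximization of a nonnegative submodular function
over sets of at most $k$ out of $n$ elements (MCC) is a basic problem of
combinatorial optimization.

For monotone $f$, greedy selection has ratio $1-1/e$ \citep{NWF78}, and
descending thresholds give almost the same ratio in nearly linear time
\citep{BV14}. Without monotonicity, greedy selection has no constant ratio,
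although a randomized variant achieves $1/e$ in expectation \citep{BFNS14}.
\citet{K19} obtained a deterministic ratio of $1/4-\epsi$ in nearly linear
time by letting two thresholded greedy procedures take turns.

The analysis of that algorithm has to deal with an asymmetry: the second
procedure never has a chance at the first element chosen. The original proof
treats this element through a second run of the algorithm and analyzes each of
the four resulting sets. In this work, a single argument is given for both
procedures of the first run together.

\subsection*{Contributions}
The guarantees of \citet{K19} are proved in full, for the same algorithms and
without appeal to earlier results. The main step is Lemma~\ref{lem:main}. If
sets $A,B$ take distinct elements alternately for $2k$ turns, and $w_t\ge0$ is
the best gain available on turn $t$, then an optimal solution $O$ satisfies
\[
  f(O)\le f(A)+f(B)+\sum_{t=1}^{2k}w_t .
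\]
The lemma assumes nothing about which elements are taken, and it allows a set
to pass. Hence thresholds and early termination play no part in the
combinatorial argument, and no cases arise from whether a set reaches size $k$.
What remains for each algorithm is to observe that it gains nearly $w_t$ on
turn $t$. Table~\ref{tab:proofs} compares this proof with earlier ones.

\begin{table}[ht]
\caption{Proofs of deterministic ratio $1/4-\epsi$ in nearly linear time}
\label{tab:proofs}
\centering\small
\begin{tabular}{|l|l|c|p{6.5cm}|}
\hline
\textbf{Proof} & \textbf{Selection} & \textbf{Sets} & \textbf{Main steps}\\
\hline
\citet{K19} & alternating & 4 &
Four inequalities, each with an ordering lemma; two cases for the first
element\\ \hline
\citet{HCCW20} & shared threshold & 2 &
Six subsets of $O$, two injections, six inequalities (for any matroid)\\ \hline
\citet{CK23} & shared threshold & 2 &
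A split of $O$ for each set, with cases for full and unfilled sets\\ \hline
\citet{CCK25} & alternating & 2 &
Prefix decompositions, then separate greedy estimates for $A$ and $B$\\ \hline
This work & alternating & 2 &
One charging of $O$ to turns, independent of the selection rule\\ \hline
\end{tabular}
\end{table}

\paragraph{Organization}
Earlier proofs and notation are reviewed next. The lemma and the guarantees of
both algorithms are proved in Section~\ref{sec:alg}. Tightness is verified in
Section~\ref{sec:tight}.

\subsection*{Related Work}
The algorithms, the tight example, and the use of Inequality~\eqref{eq:disjoint}
below are taken from \citet{K19}. Disjoint greedy solutions were used earlier
by \citet{GRST10}. Charging optimal elements to steps at which they were still
available goes back to \citet{FNW78}. Comparing a rival's choice with one's own
preceding turn is the standard argument for round-robin allocation; see
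\citet{CKMPSW19}, and \citet{ABLLR24} for round robin with submodular agents.

The closest work is that of \citet{CCK25}, who showed that the second run can
be dropped. Their blending technique splits off a prefix of each greedy set
that lies inside $O$. The rest of $O$ is then compared with the greedy gains,
first for $A$ and then for $B$, and the argument is repeated for the
thresholded algorithm. The idea of treating an initial stretch of optimal
choices differently is theirs, and it is used here. In Lemma~\ref{lem:main},
however, this stretch needs no estimate of its own: it only shifts a charge by
one turn, and every charge is an instance of the same inequality.

Another way to avoid the second run is to change the algorithm so that the sets
compete under a shared threshold. This was done by \citet{HCCW20} and
\citet{FHK23}, whose results cover matroids and more general constraints.
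Versions with linear query complexity were given by \citet{CK23} for MCC and by
\citet{LZ26} for a knapsack constraint. These analyses use the fact that, while
both sets have room, an element goes to the set that values it more. Interlaced
procedures do not have this property.

Larger deterministic ratios are known at greater cost. They include $1/e-\epsi$
in time nearly linear in $n$ but exponential in $1/\epsi$ \citep{CK23}, and
$0.401$ \citep{CLSZ26}.

\subsection*{Preliminaries}
The ground set is $[n]=\{0,\ldots,n-1\}$, and $1\le k\le n$. Throughout, $f$ is
nonnegative and submodular and is accessed by value queries; $f(\emptyset)$ may
be positive. Write $f_x(S)=f(S\cup\{x\})-f(S)$, and let $O$ maximize $f$ among
sets of size at most $k$. Submodularity is equivalent to
$f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$. Since $f\ge0$, disjoint
sets $A,B$ therefore satisfy
\begin{equation}\label{eq:disjoint}
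  f(O)\le f(O\cup A)+f(O\cup B).
\end{equation}
Let $M=\max_x f(\{x\})$, so that $M\le f(O)$. It is assumed that $M>0$, since
otherwise no gain is positive and $\emptyset$ is optimal. As in \citet{K19},
elements that never affect $f$ are added if necessary so that $n\ge4k$.

\section{Approximation Algorithms}\label{sec:alg}
The main lemma is proved in Section~\ref{sec:ig}, where it is applied to exact
greedy selection. The nearly linear-time algorithm is treated in
Section~\ref{sec:fig}. Both algorithms are stated with their second run, on
sets $D,E$, although the proofs of the ratios do not use it.

\subsection{The InterlaceGreedy Algorithm}\label{sec:ig}

\begin{algorithm}[ht]
\caption{InterlaceGreedy$(f,k)$ \citep{K19}}\label{alg:ig}
\begin{algorithmic}[1]
\STATE $A\gets B\gets\emptyset$
\FOR{$k$ rounds}
  \STATE add to $A$ an element $x\notin A\cup B$ maximizing $f_x(A)$
  \STATE add to $B$ an element $x\notin A\cup B$ maximizing $f_x(B)$
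\ENDFOR
\STATE run $k-1$ such rounds on $D\gets E\gets\{a_0\}$, where $a_0$ is the
first element of $A$
\STATE \textbf{return} the best set $C$ among all prefixes of $A,B,D,E$,
including $\emptyset$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ig}
InterlaceGreedy (Alg.~\ref{alg:ig}) uses $O(kn)$ queries, and its output
satisfies $f(C)\ge f(O)/4$.
\end{theorem}

The following more general process is analyzed. An \emph{interlacing} starts
with $A=B=\emptyset$ and has turns $1,\ldots,2k$. The set $A$ moves on odd
turns and $B$ on even turns. An element is \emph{free} while it belongs to
neither set, and the mover either takes one free element or passes.

Let $S_t$ be the mover's set at the start of turn $t$, and let $g_t$ be its
gain on that turn, with $g_t=0$ for a pass. Let $w_t\ge0$ be the largest gain
of any move available on turn $t$, passing included. By submodularity,
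\begin{equation}\label{eq:offer}
  f_x(X)\le w_t
  \qquad\text{if $x$ is free at the start of turn $t$ and $X\supseteq S_t$.}
\end{equation}

\begin{lemma}\label{lem:main}
The final sets of every interlacing satisfy
$f(O)\le f(A)+f(B)+\sum_{t=1}^{2k}w_t$.
\end{lemma}

\begin{proof}
Enlarge $A,B$ to $O\cup A$, $O\cup B$ by inserting each $o\in O$ wherever it is
missing. Treat the elements in the order they were taken, with those never
taken last. By \eqref{eq:disjoint}, it suffices to charge each insertion,
through \eqref{eq:offer}, to a turn of its own. Let $m$ be the first turn on
which no element of $O$ is taken; it exists since $|O|<2k$.
\begin{itemize}
\item If $o$ was taken on turn $t<m$, charge turn $t$. All earlier choices lie
in $O$, so the set that lacks $o$ contains $S_t$ by now.
\item If $o$ was taken on turn $t>m$, charge turn $t-1$. The set that lacks $o$
moved on that turn, and $o$ was free.
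\item If $o$ was never taken, charge an unused turn of $A$ and an unused turn
of $B$. These exist because each set has $k$ turns, and each earlier element of
$O$ used at most one of them.
\end{itemize}
The first rule uses turns before $m$ and the second uses turns from $m$ on, so
no turn is charged twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ig}]
The first run is an interlacing with $w_t=\max\{g_t,0\}$. By submodularity and
the greedy choice, the gains of each set are nonincreasing. So the $w_t$ of one
set sum to $f(P)-f(\emptyset)\le f(C)$, where $P$ is its prefix of positive
gains. Lemma~\ref{lem:main} now gives $f(O)\le4f(C)$. There are at most $4k$
selections, each costing $O(n)$ queries.
\end{proof}

\subsection{The FastInterlaceGreedy Algorithm}\label{sec:fig}
FastInterlaceGreedy (\fig, Alg.~\ref{alg:fig}) has a parameter
$0<\delta\le1/2$. Each set $S$ keeps a threshold $\tau_S$ and a scan position
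$j_S$. On its turn, it resumes its scan of $[n]$ and takes the next available
element whose gain reaches $\tau_S$ (Alg.~\ref{alg:add}). Members of $S$ have
gain $0$, so only free elements are taken. The threshold is lowered after each
complete scan, and the set stops once the threshold is below
$\theta=\delta M/k$.\footnote{This is the cutoff described in the text of
\citet{K19}, and the one that matches the query bound there. The arXiv
pseudocode prints $\epsi M/n$. The proof below gives
$4f(C)\ge(1-\delta)f(O)-2k\theta$ for every $\theta>0$, so that cutoff also
yields ratio $1/4-\epsi$ when $\delta\le2\epsi/3$.}

\begin{algorithm}[ht]
\caption{\fig$(f,k,\delta)$ \citep{K19}}\label{alg:fig}
\begin{algorithmic}[1]
\STATE $A\gets B\gets\emptyset$, \ $\tau_A\gets\tau_B\gets M$, \
$j_A\gets j_B\gets0$, \ $\theta\gets\delta M/k$
\WHILE{$\max\{\tau_A,\tau_B\}\ge\theta$}
  \STATE \add$(A,B)$; \ \add$(B,A)$
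\ENDWHILE
\STATE let $a_0$ be the first element of $A$ (or $0$ if $A$ is empty)
\STATE repeat lines 1--3 with sets $D,E$, both starting from $\{a_0\}$
\STATE \textbf{return} the best set $C$ among $A,B,D,E$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\add$(S,T)$}\label{alg:add}
\begin{algorithmic}[1]
\IF{$|S|=k$}
  \STATE $\tau_S\gets(1-\delta)\tau_S$; \ \textbf{return}
\ENDIF
\WHILE{$\tau_S\ge\theta$}
  \FOR{$x\gets j_S$ to $n-1$}
    \IF{$x\notin T$ and $f_x(S)\ge\tau_S$}
      \STATE $S\gets S\cup\{x\}$; \ $j_S\gets x$; \ \textbf{return}
    \ENDIF
  \ENDFOR
  \STATE $\tau_S\gets(1-\delta)\tau_S$; \ $j_S\gets0$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fig}
The output $C$ of \fig$(f,k,\delta)$ satisfies
\[
  f(C)\ge\max\{f(A),f(B)\}\ge(1-3\delta)f(O)/4 .
\]
In particular, $f(C)\ge(1-6\delta)f(O)/4\ge(1/4-\epsi)f(O)$ whenever
$\delta\le2\epsi/3$.
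\end{theorem}

\begin{proof}
The first $2k$ calls to \add{} form an interlacing; if the loop ends sooner,
the missing calls would be passes and may be included. Each of these calls
starts with $|S|<k$. After them, each set is full or has threshold below
$\theta$, so $A$ and $B$ are final.

During these calls, every free $x$ satisfies $(1-\delta)f_x(S)\le\tau_S$.
Indeed, either $\tau_S=M\ge f_x(S)$, or $x$ was rejected by a subset of $S$ in
the scan at threshold $\tau_S/(1-\delta)$. An element is taken on turn $t$ only
when $\tau_S\le g_t$, and a pass occurs only when $\tau_S<\theta$. Hence
\[
  (1-\delta)w_t\le g_t+\theta\qquad\text{for every turn $t$.}
\]
The gains $g_t$ sum to at most $f(A)+f(B)$, and
$2k\theta=2\delta M\le2\delta f(O)$. By Lemma~\ref{lem:main},
\[
  (1-\delta)f(O)\le f(A)+f(B)+\sum_{t=1}^{2k}(g_t+\theta)
  \le 2f(A)+2f(B)+2\delta f(O). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:queries}
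\fig$(f,k,\delta)$ uses $O\left(\frac n\delta\log\frac k\delta\right)$ queries.
\end{theorem}

\begin{proof}
Finding $M$ takes $n$ queries. Each of the four thresholds has at most
$1+\frac1\delta\ln\frac k\delta$ values between $M$ and $\theta$. At each value
there is at most one scan of $[n]$, in which a position is repeated only after
an addition. Such a scan costs $O(n)$ queries.
\end{proof}

For $0<\epsi<1/4$, the choice $\delta=\epsi/2$ thus gives ratio $1/4-\epsi$
with $O\left(\frac n\epsi\log\frac k\epsi\right)$ queries.

\section{Tight Examples}\label{sec:tight}
\citet{K19} showed that neither algorithm has a ratio above $1/4$, using a
function whose submodularity is checked there in seven cases. Up to scaling,
that function is a directed cut, which makes the check unnecessary.

Let $k$ be even. Take vertices $a=0$ and $b=1$, a set $O$ of $k$ further
vertices, and $3k$ isolated vertices. Include arcs $a\to b$ and $b\to a$ of
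weight $2$, and arcs $o\to a$ and $o\to b$ of weight $1$ for each $o\in O$. Let
$f(X)$ be the total weight of the arcs leaving $X$. Like every directed cut
function, $f$ is nonnegative and submodular.

Every non-isolated vertex has value $2$. With ties broken toward smaller
indices, both algorithms start $A,D,E$ with $a$ and start $B$ with $b$. From
then on, each available element of $O$ has gain $1$, and no other element has
positive gain. In \fig, these elements are accepted, since the first threshold
that is at most $1$ exceeds $1-\delta\ge\theta$. The two sets of each run
therefore divide $O$ equally. So $f(C)=2+k/2$ while $f(O)=2k$, and the ratio is
$1/4+1/k$.

\begin{thebibliography}{99}

\bibitem[Amanatidis et~al.(2024)]{ABLLR24}
G.~Amanatidis, G.~Birmpas, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Algorithmically fair maximization of multiple submodular objective functions
and implications to constrained fair division. arXiv:2402.15155, 2024.

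\bibitem[Badanidiyuru and Vondr\'ak(2014)]{BV14}
A.~Badanidiyuru and J.~Vondr\'ak.
Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.

\bibitem[Buchbinder et~al.(2014)]{BFNS14}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz.
Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Chen et~al.(2026)]{CLSZ26}
S.~Chen, K.~Lin, X.~Sun, and J.~Zhang.
A deterministic $0.401$-approximation for non-monotone submodular maximization
under matroid constraints. arXiv:2610.16785, 2026.

\bibitem[Chen et~al.(2025)]{CCK25}
Y.~Chen, W.~Chen, and A.~Kuhnle.
Breaking barriers: Combinatorial algorithms for non-monotone submodular
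maximization with sublinear adaptivity and $1/e$ approximation.
In \emph{ICML}, 2025. arXiv:2502.07062.

\bibitem[Chen and Kuhnle(2023)]{CK23}
Y.~Chen and A.~Kuhnle.
Approximation algorithms for size-constrained non-monotone submodular
maximization in deterministic linear time. In \emph{KDD}, 2023.
arXiv:2104.06873.

\bibitem[Feldman et~al.(2023)]{FHK23}
M.~Feldman, C.~Harshaw, and A.~Karbasi.
How do you want your greedy: Simultaneous or repeated?
\emph{Journal of Machine Learning Research}, 24, 2023. arXiv:2009.13998.

\bibitem[Fisher et~al.(1978)]{FNW78}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions---II.
\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem[Gupta et~al.(2010)]{GRST10}
A.~Gupta, A.~Roth, G.~Schoenebeck, and K.~Talwar.
Constrained non-monotone submodular maximization: Offline and secretary
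algorithms. In \emph{WINE}, 2010.

\bibitem[Han et~al.(2020)]{HCCW20}
K.~Han, Z.~Cao, S.~Cui, and B.~Wu.
Deterministic approximation for submodular maximization over a matroid in
nearly linear time. In \emph{NeurIPS}, 2020. arXiv:2010.11420.

\bibitem[Kuhnle(2019)]{K19}
A.~Kuhnle.
Interlaced greedy algorithm for maximization of submodular functions in nearly
linear time. In \emph{NeurIPS}, 2019. arXiv:1902.06179.

\bibitem[Liu and Zhang(2026)]{LZ26}
Z.~Liu and Z.~Zhang.
Linear-query deterministic approximation for non-monotone submodular
maximization under a knapsack constraint. arXiv:2609.25679, 2026.

\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions---I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\end{thebibliography}
\end{document}
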